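# Grothendieck vs Nikodym vs Valdivia: two counterexamples in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an algebra of sets which has the Nikodym property but not the strong Nikodym property. This solves a problem of Valdivia. We also construct a simple unital C\*-algebra of real rank zero which has the Grothendieck property but not the Nikodym property. This answers a question of Głodkowski and Widz. Both examples have cardinality $\mathfrak c$, and neither needs any axiom beyond ZFC.

## 1. Introduction

Nikodym's boundedness theorem, in its finitely additive form [DU, Theorem I.3.1], says the following.

> *A family of bounded measures on a σ-algebra which is bounded at every single set is bounded in the norm.*

The conclusion makes sense for smaller families of sets.

**Definition 1.1.** A subfamily $\mathcal A$ of an algebra of sets $\mathbb A$ is a **Nikodym set** if every sequence of measures on $\mathbb A$ which is bounded at each member of $\mathcal A$ is norm bounded. The algebra $\mathbb A$ has the **Nikodym property** if it is itself a Nikodym set. It has the **strong Nikodym property** if, whenever $\mathbb A$ is the union of an increasing sequence of subfamilies, one of them is a Nikodym set.

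In 1979 Valdivia [V1] proved that σ-algebras have the strong Nikodym property. López-Pellicer [LP] extended this to the web Nikodym property. Valdivia later proved the strong property for the algebra of Jordan measurable subsets of a cube, and asked the following [V2].

**Question 1.2.** Does the Nikodym property of an algebra of sets imply the strong Nikodym property?

The known partial answers are positive. Ferrando, López-Alfonso and López-Pellicer [FLL] proved the implication for a class of rings of sets. Sobota and Żuchowski [SŻ] proved it for the algebras generated by P-ideals on $\mathbb N$. We show that in general it fails.

**Theorem 4.4.** *There is an algebra of sets of cardinality $\mathfrak c$ with the Nikodym property and without the strong Nikodym property.*

In the language of locally convex spaces, the normed space of simple functions over an algebra can be barrelled without being suprabarrelled.

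Our second result compares the Nikodym property with its usual companion.

**Definition 1.3.** A Banach space has the **Grothendieck property** if weak\*-null sequences in its dual are weakly null. A C\*-algebra has the **Nikodym property** if every sequence of bounded functionals which tends to $0$ at each projection is norm bounded.

Von Neumann algebras have both properties [Da, Pf]. The commutative unital C\*-algebras of real rank zero correspond to Boolean algebras, and among them Schachermayer [Sch] found one with the Nikodym property only. Examples with the Grothendieck property only were obtained by Talagrand [Ta] under CH, by Sobota and Zdomskyy [SZd] under $\mathfrak p=\mathfrak c$, and by Głodkowski and Widz [GW] in a forcing extension. Głodkowski and Widz pointed out that no ZFC example was known even among noncommutative algebras, and posed the following problem [GW, Question 1.6].

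**Question 1.4.** Does ZFC prove that some C\*-algebra of real rank zero has the Grothendieck property and lacks the Nikodym property?

The answer is positive.

**Theorem 6.5.** *There is a simple unital C\*-algebra $A$ of real rank zero and cardinality $\mathfrak c$ with the Grothendieck property and without the Nikodym property. Moreover, there is a norm unbounded sequence $(\varphi_n)$ of tracial functionals on $A$ such that for each projection $p\in A$ we have $\varphi_n(p)=0$ for all but finitely many $n$.*

Several earlier ideas enter the proofs.

- Lemma 3.2 is modelled on the Nikodym property of the density zero ideal [DFP]. Producing limited independence from random polynomials goes back to Joffe [Jo].
- Witnessing the failure of the Nikodym property by Rademacher coefficients is Talagrand's idea [Ta]. We borrow the word "balanced" from [GW].
- Choosing subsequences from an almost disjoint family in a recursion of length $\mathfrak c$ is Haydon's method [Ha]. Koszmider [Ko] used it to adjoin continuous functions without adding clopen sets.
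- Our K-theory computations adapt the homotopies of Cuntz [Cu] and Thomsen [Th] for free products.
- The behaviour of averaged transpositions used in Proposition 5.1 is known from the infinite symmetric group [Ok] and from quantum computation [LMR].

Section 2 fixes the notation. Section 3 reduces both theorems to the existence of certain auxiliary structures. Section 4 builds the structure needed for Valdivia's problem. Section 5 constructs traces on free products, and Section 6 uses them to build the C\*-algebra. Section 7 contains remarks and questions.

## 2. Notation

**Basic symbols.** We write $\mathbb N=\{1,2,\dots\}$. "Almost all" means "all but finitely many". The characteristic function of $A$ is $\chi_A$, and $\|\cdot\|_\infty$ is the supremum norm, with no null sets discarded. Ultrafilters may be principal.

**Measures.** A measure on an algebra of sets $\mathbb A$ is real-valued, bounded and finitely additive. Its norm is $\|\nu\|=\sup_{A\in\mathbb A}|\nu(A)-\nu(A^c)|$. A family $\mathcal S\subseteq\mathbb A$ is **$\eta$-norming** if $\sup_{A\in\mathcal S}|\nu(A)|\ge\eta\|\nu\|$ for all $\nu$.

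**C\*-algebras.** Algebras, inclusions and representations are unital, except for ideals and hereditary subalgebras. The symbol $\otimes$ denotes the minimal tensor product and $*$ the full unital free product. We write $B\langle z\rangle$ for the \*-algebra of noncommutative polynomials in a self-adjoint variable with coefficients in $B$. For vectors $\xi,\eta$, the operator $\xi\eta^*$ is $\zeta\mapsto\langle\zeta,\eta\rangle\xi$.

A trace is a tracial state. The kernel of a trace $\sigma$ is the closed ideal $J_\sigma=\{a:\sigma(a^*a)=0\}$. States of $B$ are identified with normal states of $B^{**}$.

Real rank zero means that the invertible self-adjoint elements are dense among the self-adjoint ones. In such an algebra, every positive contraction of a hereditary subalgebra is a limit of convex combinations of projections of that subalgebra [BP].

**K-theory.** Let $\Phi,\Psi\colon P\to D$ be possibly nonunital \*-homomorphisms whose difference takes values in an ideal $J$. They induce a homomorphism $[\Phi,\Psi]\colon K_0(P)\to K_0(J)$. It is natural in $(D,J)$, invariant under point-norm homotopies of such pairs, and additive under orthogonal sums. Moreover $[\Psi,\Psi]=0$ and $[\Phi,0]=\Phi_*$. See [CMR, Section 3.1]. We use this for $D=\mathcal B(H)\otimes P$ and $J=\mathcal K(H)\otimes P$, identifying $K_0(J)$ with $K_0(P)$.

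## 3. Nikodym, strong Nikodym and Grothendieck properties

We begin with a way of gluing algebras that preserves the Nikodym property.

**Definition 3.1.** A **weight** on an algebra of sets $\mathbb A$ is a function $w\colon\mathbb A\to[0,\infty]$ such that
$$w(\varnothing)=0,\qquad w(A^c)=w(A),\qquad w(A\cap B)\le w(A)+w(B).$$
Let $\mathbb A_j$ be algebras of subsets of $\Omega_j$ with weights $w_j$. We denote by $c_0(\mathbb A_j,w_j)$ the set of all $(A_j)\in\prod_j\mathbb A_j$ with $w_j(A_j)\to0$. It is an algebra of subsets of the disjoint union of the $\Omega_j$.

**Lemma 3.2.** *Suppose that each $\mathbb A_j$ has the Nikodym property. Suppose also that for every $\varepsilon>0$ there is $\eta(\varepsilon)>0$ such that $\{A:w_j(A)\le\varepsilon\}$ is $\eta(\varepsilon)$-norming for almost all $j$. Then $\mathbb A=c_0(\mathbb A_j,w_j)$ has the Nikodym property.*

*Proof.* Let $(\nu_n)$ be pointwise bounded on $\mathbb A$. If $\mathbb D_j\subseteq\mathbb A_j$ are finite subalgebras with $\max_{\mathbb D_j}w_j\to0$, then $\prod_j\mathbb D_j$ is a σ-algebra contained in $\mathbb A$. So $(\nu_n)$ is norm bounded on every such product.

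Let $\nu_n^j$ be the restriction of $\nu_n$ to $\mathbb A_j$, and put
$$\nu_n^\infty(A)=\nu_n(A)-\sum_j\nu_n^j(A_j)=\lim_{J}\nu_n\Big(\bigcup_{j>J}A_j\Big).$$
It suffices to bound $\|\nu_n^\infty\|$ and $\sum_j\|\nu_n^j\|$ independently of $n$.

Choose $A^n\in\mathbb A$ with $|\nu_n^\infty(A^n)|\ge\|\nu_n^\infty\|/3$. Let $\mathbb D_j$ be generated by $A_j^1,\dots,A_j^{N_j}$, where $N_j\to\infty$ so slowly that $\max_{\mathbb D_j}w_j\to0$. All sufficiently far tails of $A^n$ belong to $\prod_j\mathbb D_j$. Hence $\sup_n\|\nu_n^\infty\|<\infty$.

Suppose that $\sum_j\|\nu_n^j\|$ is unbounded. For each $j$ we have $\sup_n\|\nu_n^j\|<\infty$. So we can choose successive finite intervals $I_s$ and indices $n_s$ such that $\{w_j\le1/s\}$ is $\eta(1/s)$-norming for $j\in I_s$ and
$$\eta(1/s)\sum_{j\in I_s}\|\nu^j_{n_s}\|>s.$$
For $j\in I_s$ choose $A_j$ with $w_j(A_j)\le1/s$ so that $\sum_{j\in I_s}|\nu_{n_s}(A_j)|>s$. Put $A_j=\varnothing$ for the other $j$. Then $(\nu_n)$ is unbounded on the product of the algebras generated by the single sets $A_j$, a contradiction. ∎

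**Definition 3.3.** Let $m\in\mathbb N$. Let $\Sigma$ be a σ-algebra with a weight $w$, a nonzero measure $\mu$ and a subfamily $\mathcal S$. The quadruple $(\Sigma,w,\mu,\mathcal S)$ **satisfies $(\mathcal V_m)$** if the following hold.

- **(V1)** For every $\varepsilon>0$ the family $\{w\le\varepsilon\}$ is $\eta$-norming for some $\eta>0$.
- **(V2)** The measure $\mu$ vanishes on every algebra generated by at most $m$ members of $\mathcal S$.
- **(V3)** For every $\delta>0$ there is $L\in\mathbb N$ such that, whenever $w(D)<\varepsilon\le1$, there are $Y_1,\dots,Y_L\in\mathcal S$ with $w(Y_i)\le2\varepsilon$ and $\|\chi_D-\frac1L\sum_i\chi_{Y_i}\|_\infty\le\varepsilon+\delta$.

**Proposition 3.4.** *Suppose that for every $m$ some quadruple with $|\Sigma|=\mathfrak c$ satisfies $(\mathcal V_m)$. Then some algebra of cardinality $\mathfrak c$ has the Nikodym property but not the strong Nikodym property.*

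*Proof.* Let $(\Sigma_m,w_m,\mu_m,\mathcal S_m)$ satisfy $(\mathcal V_m)$. Put
$$\mathbb C_m=\{(D_j)\in\Sigma_m^{\mathbb N}:\lim_jw_m(D_j)=0\},$$
$$\mathcal T_m=\{Y\in\mathbb C_m:Y_j\in\mathcal S_m\text{ for almost all }j\}.$$
By (V1) and Lemma 3.2, $\mathbb C_m$ has the Nikodym property.

We claim that $\mathcal T_m$ is $\frac12$-norming. Fix $D\in\mathbb C_m$ and $0<\delta<1$, take $L$ from (V3), and put $\varepsilon_j=w_m(D_j)+1/j$. If $\varepsilon_j\le\delta$, let $Y_j^1,\dots,Y_j^L$ be given by (V3) for $D_j$ and $\varepsilon_j$. For the finitely many other $j$, put $Y_j^i=D_j$. Then $Y^i\in\mathcal T_m$ and $\|\chi_D-\frac1L\sum_i\chi_{Y^i}\|_\infty\le2\delta$. Letting $\delta\to0$ gives $|\nu(D)|\le\sup_{Y\in\mathcal T_m}|\nu(Y)|$ for every measure $\nu$, which proves the claim.

For $D\in\mathbb C_m$, let $n$ be the least number of members of $\mathcal T_m$ generating an algebra that contains $D$, and put $v_m(D)=n/m$. If there is no such number, put $v_m(D)=\infty$. This is a weight, and $\{v_m\le\varepsilon\}\supseteq\mathcal T_m$ when $m\ge1/\varepsilon$. By Lemma 3.2, the algebra $\mathbb A=c_0(\mathbb C_m,v_m)$ has the Nikodym property. Its cardinality is $\mathfrak c$.

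The families
$$\mathcal A_k=\{A\in\mathbb A:v_m(A_m)\le1\text{ for all }m\ge k\}$$
increase to $\mathbb A$. Fix $k$ and put $\nu_j(A)=j\mu_k((A_k)_j)$. Then $\|\nu_j\|=j\|\mu_k\|\to\infty$. If $A\in\mathcal A_k$, then for almost all $j$ the set $(A_k)_j$ lies in an algebra generated by at most $k$ members of $\mathcal S_k$. For these $j$, (V2) gives $\nu_j(A)=0$. So no $\mathcal A_k$ is a Nikodym set. ∎

We turn to C\*-algebras. Fix a Banach limit $\Lambda$ on the real space $\ell_\infty$. Put $r_n(i)=(-1)^{\lfloor i/2^{n-1}\rfloor}$ and $\psi_n(f)=\Lambda(fr_n)$, and let
$$E=\{f\in\ell_\infty:\psi_n(f)=0\text{ for almost all }n\}.$$

**Lemma 3.5.** *The subspace $E$ is dense in $\ell_\infty$ and contains the constants.*

*Proof.* The $r_n$ are independent symmetric signs with respect to $\Lambda$, so $\psi_n(1)=0$. By Bessel's inequality, $f\mapsto(\psi_n(f))$ is a bounded operator into $\ell_2$. By Khintchine's inequality its adjoint is bounded below. Hence the operator is surjective and open, and $E$ is the preimage of a dense set. ∎

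**Definition 3.6.** A C\*-algebra $B$ with a sequence of traces $(\tau_i)$ is **balanced** if the following hold.

- **(B1)** For every ultrafilter $\mathcal U$ on $\mathbb N$, the trace $\tau_{\mathcal U}=\lim_{\mathcal U}\tau_i$ is faithful. Equivalently, $\inf_i\tau_i(b)>0$ for every nonzero $b\ge0$.
- **(B2)** The homomorphism $T\colon K_0(B)\to\ell_\infty$ given by $T[p]=((\tau_i\otimes\mathrm{Tr})(p))_i$ takes values in $E$.

In an **extension** of $B$, the $i$-th trace is always required to extend $\tau_i$.

The inductive limit of a chain of balanced extensions is balanced. Indeed, a nonzero closed ideal of the limit meets some member of the chain nontrivially, and $K_0$ commutes with inductive limits.

**Example 3.7.** Let $B_0=C[0,1]$ and $c=\sum_n2^{-n}r_n\in\ell_\infty$. Put
$$\tau_i(f)=\int_0^1f(t)\big(1+c(i)(t-\tfrac12)\big)\,dt.$$
The densities lie between $\frac12$ and $\frac32$, and $K_0(B_0)=\mathbb Z[1]$. So $B_0$ is balanced.

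**Proposition 3.8.** *Every balanced extension of $B_0$ carries a norm unbounded sequence of tracial functionals which is eventually zero at each projection.*

*Proof.* Extend $\psi_n$ complex linearly and put $\varphi_n(a)=4^n\psi_n((\tau_i(a))_i)$. By (B2), this sequence is eventually zero at each projection. The identity function $\mathrm{id}\in B_0$ satisfies $\tau_i(\mathrm{id})=\frac12+c(i)/12$, so $\varphi_n(\mathrm{id})=2^n/12$. ∎

The Grothendieck property will come from a weak form of subsequential completeness.

**Definition 3.9.** A C\*-algebra $A$ with a faithful trace $\tau$ **satisfies (SC)** if for every sequence $(e_k)$ of pairwise orthogonal projections there are an infinite $X\subseteq\mathbb N$ and $x\in A$ such that
$$0\le x\le1,\qquad xe_k=e_k\ \ (k\in X),\qquad\tau(x)=\sum_{k\in\mathbb N}\tau(xe_k).\tag{3.1}$$

We use two known results.

- *Pfitzner's theorem* [Pf, Theorem 1]. If a bounded set $K\subseteq A^*$ is not relatively weakly compact, then there are pairwise orthogonal self-adjoint contractions $a_k\in A$ with $\inf_k\sup_{\varphi\in K}|\varphi(a_k)|>0$.
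- *Rosenthal's lemma* [DU, Lemma I.4.1]. If $(\mu_k)$ is a bounded sequence of nonnegative measures on $\mathcal P(\mathbb N)$ and $\varepsilon>0$, then there is an infinite $Z$ with $\mu_k(Z\setminus\{k\})<\varepsilon$ for all $k\in Z$.

**Proposition 3.10.** *If $A$ has real rank zero and satisfies (SC), then $A$ has the Grothendieck property.*

*Proof.* Suppose that $(\varphi_n)$ is weak\*-null but not weakly null. Its range is then not relatively weakly compact, so Pfitzner's theorem gives elements $a_k$. Approximate the positive and negative parts of $a_k$ by convex combinations of projections in $\overline{a_kAa_k}$. This yields $\delta>0$, orthogonal projections $e_k$ and indices $n_k$ with $|\varphi_{n_k}(e_k)|>\delta$. Each fixed functional tends to zero along $(e_k)$, so $n_k\to\infty$.

Let $M=\pi_\tau(A)''\supseteq A$, and put $e_Z=\sum_{k\in Z}e_k\in M$ for $Z\subseteq\mathbb N$. By the Hahn–Banach theorem and the Jordan decomposition, there is a bounded sequence of positive functionals $\rho_k$ on $M$ with $|\varphi_{n_k}(a)|\le\rho_k(a)$ for positive $a\in A$. Rosenthal's lemma gives an infinite $Z$ with $\rho_k(e_{Z\setminus\{k\}})<\delta/2$ for $k\in Z$.

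Apply (SC) to $(e_k)_{k\in Z}$, obtaining $X\subseteq Z$ and $x$. Since $\tau(x(1-e_Z))=0$ and $\tau$ is faithful on $M$, we have $x\le e_Z$. For $k\in X$ it follows that $0\le x-e_k\le e_{Z\setminus\{k\}}$, and so $|\varphi_{n_k}(x)|>\delta/2$. This contradicts weak\* convergence to zero. ∎

### Construction roadmap

1. To obtain $(\mathcal V_m)$, we attach to every measurable set a sequence of random variables, called probes, that are slightly correlated with it. They have small weight, and their averages recover the set uniformly. This gives (V1).
2. Members of $\mathcal S$ arise by intersecting sets of small weight with masks. A typical mask removes little, which gives (V3). The laws of the probes are chosen so that after masking the correlations cancel exactly, which gives (V2).
3. The C\*-algebra is the union of a chain of balanced extensions of $B_0$. Each step adjoins a projection (for real rank zero), a partial isometry (for simplicity), or a witness for (SC).
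4. Projections and partial isometries are adjoined as freely as possible, so that $K_0$ gains at most one generator. Section 5 supplies faithful traces for these extensions. A witness for (SC) is adjoined along a subsequence chosen by counting, and it adds no new values of $T$.

## 4. Weighted σ-algebras

For $t\in[0,1)^d$ and $i\in\mathbb N$, let $u_i(t)$ be the fractional part of
$$\sqrt2\,i^d+t_{d-1}i^{d-1}+\dots+t_1i+t_0.$$

**Lemma 4.1.** *Fix $d\in\mathbb N$.*

1. *With respect to Lebesgue measure, any $d$ of the functions $u_i$ are independent and uniformly distributed on $[0,1)$.*
2. *We have $\frac1L|\{i\le L:u_i(t)\in I\}|\to|I|$ as $L\to\infty$, uniformly in $t\in[0,1)^d$ and in intervals $I\subseteq[0,1)$.*

*Proof.* A nonsingular integer Vandermonde matrix defines a surjective endomorphism of the $d$-torus, which preserves Haar measure. This gives (1).

For an integer $h\ne0$, Weyl's differencing estimate shows that $\frac1L\sum_{i\le L}\exp(2\pi\sqrt{-1}\,hu_i(t))\to0$. The bound depends only on the degree and on the irrational leading coefficient $h\sqrt2$, so it is uniform in $t$. The Erdős–Turán inequality now gives (2). See [KN, Chapters 1 and 2]. ∎

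Fix $m\in\mathbb N$ for the rest of the construction.

**The space.** Let $\Omega=[0,1)^{\omega_1\times\mathbb R}$, with the product σ-algebra $\Sigma$ and the product Lebesgue measure $\lambda$. Then $|\Sigma|=\mathfrak c$. We call $\{\alpha\}\times\mathbb R$ the $\alpha$-th *layer* of coordinates. Each $A\in\Sigma$ depends on countably many coordinates. So we can fix an ordinal $1\le\alpha(A)<\omega_1$ such that $A$ depends only on layers below $\alpha(A)$.

Put $\sigma_A=\chi_A-\chi_{A^c}$. Let $\rho$ be a $\pm1$-valued function of one coordinate of layer $0$, with integral zero, and put $\mu(D)=\int_D\rho\,d\lambda$. Thus $\|\mu\|=1$.

**Probes and profiles.** A *probe* is a triple $g=(A,l,i)\in\Sigma\times\mathbb N\times\mathbb N$. We write $l(g)=l$ and $\alpha(g)=\alpha(A)$. A *profile* is a finitely supported function $k$ from the probes to $\{0,1,2,\dots\}$. Put
$$|k|=\sum_gk(g)/l(g).$$
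Write $k'\prec k$ if $k'(g)<k(g)$ for every $g\in\operatorname{supp}k'$. Each profile has finitely many $\prec$-predecessors.

Reserve pairwise disjoint blocks of coordinates as follows:

- for each pair $(A,l)$, a block $t_{A,l}$ of $ml$ coordinates in layer $\alpha(A)$;
- for each profile $k$, a block $s_k$ of $m$ coordinates in a nonzero layer strictly above $\alpha(g)$ for all $g\in\operatorname{supp}k$.

This is possible because there are only $\mathfrak c$ requests. We regard each block as a random vector on $\Omega$.

**The values of probes.** For each $l$, fix a set $Q_l\subseteq[1-1/l,1]$ with $m+1$ elements. By the Vandermonde determinant there is $\theta_l\colon Q_l\to\mathbb R$ such that, for $q$ uniform on $Q_l$,
$$\mathbb E\,\theta_l(q)=1,\qquad\mathbb E\,\theta_l(q)q^n=0\quad(1\le n\le m).\tag{4.1}$$
Let $U_l$ be the uniform probability on $R_l=\{-1,1\}\times Q_l^{\,l}$. For $z=(z_0,\dots,z_l)\in R_l$ put
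$$\Delta_l(z)=z_0\prod_{b=1}^l\theta_l(z_b),\qquad\eta_l=1/\|\Delta_l\|_\infty.$$
For $\sigma\in\{-1,0,1\}$, the measure $(1+\sigma\eta_l\Delta_l)U_l$ is a probability, and $z_0$ has mean $\sigma\eta_l$ with respect to it. Choose a step function $f_l^\sigma\colon[0,1)\to R_l$ with this distribution. For $g=(A,l,i)$ define the random variable
$$Z_g=(Z_{g,0},\dots,Z_{g,l})=f_l^{\sigma_A}\big(u_i(t_{A,l})\big).$$

**The weight.** Let $\mathcal F_k$ be the σ-algebra generated by the following finitely many variables:

- $Z_{g,b}$, where $0\le b\le l(g)$ and $b<k(g)$;
- $s_{k'}$, where $k'\prec k$.

It increases with $k$. Therefore
$$w(D)=\inf\{|k|:D\in\mathcal F_k\},\qquad\inf\varnothing=\infty,$$
is a weight on $\Sigma$.

**Masks.** If $|k|\le1$, then $k(g)\le l(g)$ for all $g$, and we may define
$$M_{k,i}=\Big\{u_i(s_k)<\prod_{g\in\operatorname{supp}k}Z_{g,k(g)}\Big\}\in\mathcal F_{2k}.$$
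Finally, let
$$\mathcal S=\{D\cap M_{k,i}:|k|\le1,\ D\in\mathcal F_k,\ i\in\mathbb N\}.$$
Taking $k=0$ shows that $\Omega\in\mathcal S$.

**Lemma 4.2.** *Conditions (V1) and (V3) hold.*

*Proof.* The set $\{Z_{g,0}=1\}$ and its complement have weight at most $1/l(g)$. By Lemma 4.1(2),
$$\frac1L\sum_{i\le L}Z_{(A,l,i),0}\longrightarrow\eta_l\sigma_A$$
uniformly on $\Omega$. Hence every measure $\nu$ on $\Sigma$ satisfies
$$\eta_l|\nu(A)-\nu(A^c)|\le2\sup\{|\nu(D)|:w(D)\le1/l\}.$$
So $\{w\le1/l\}$ is $\eta_l/2$-norming, which gives (V1).

Given $\delta$, choose $L$ so that the error in Lemma 4.1(2) for $d=m$ is at most $\delta$. If $w(D)<\varepsilon\le1$, choose $k$ with $D\in\mathcal F_k$ and $|k|<\varepsilon$. The sets $Y_i=D\cap M_{k,i}$ belong to $\mathcal S\cap\mathcal F_{2k}$, so $w(Y_i)\le2\varepsilon$. At every point of $\Omega$,
$$\prod_{g\in\operatorname{supp}k}Z_{g,k(g)}\ge1-\sum_{g\in\operatorname{supp}k}1/l(g)\ge1-\varepsilon.$$
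Thus $\frac1L\sum_{i\le L}\chi_{M_{k,i}}\ge1-\varepsilon-\delta$ everywhere, which gives (V3). ∎

**Lemma 4.3.** *Condition (V2) holds.*

*Proof.* By inclusion–exclusion, it suffices to show that $\mu(Y_1\cap\dots\cap Y_m)=0$ for $Y_a=D_a\cap M_{k_a,i_a}$ as in the definition of $\mathcal S$. Let $W=\bigcup_a\operatorname{supp}k_a$. Since $|k_a|\le1$, for each $l$ there are at most $ml$ probes $g\in W$ with $l(g)=l$.

Express $\chi_{D_a}$ as a $\{0,1\}$-valued Borel function $F_a$ of the generators of $\mathcal F_{k_a}$. Then $\chi_{Y_1\cap\dots\cap Y_m}=F((Z_g)_{g\in W},s)$, where $s$ is a finite tuple of blocks $s_k$ and
$$F(z,s)=\prod_{a\le m}F_a(z,s)\cdot\prod_{a\le m}\chi\Big[u_{i_a}(s_{k_a})<\prod_{g\in\operatorname{supp}k_a}z_{g,k_a(g)}\Big].$$
Here $z_g\in R_{l(g)}$ and $s_k\in[0,1)^m$ are treated as free variables.

For $g\in W$ put $b(g)=\max_ak_a(g)\ge1$ and $J_g=\{k_a:k_a(g)=b(g)\}$.

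**Claim.** *For every $g\in W$, and all values of the remaining variables,*
$$\iint F(z,s)\,\Delta_{l(g)}(z_g)\prod_{k\in J_g}ds_k\;dU_{l(g)}(z_g)=0.$$

*Proof of the claim.* Write $b=b(g)$. No $F_a$ depends on $z_{g,b}$ or on a block $s_k$ with $k\in J_g$, since either dependence would require $k_a(g)>b$. The mask factors with $k_a\notin J_g$ do not depend on these variables either.

Fix $k\in J_g$, and let $n_k$ be the number of distinct indices $i_a$ with $k_a=k$. By Lemma 4.1(1), integrating the corresponding mask factors over $s_k$ gives $\big(\prod_{g'\in\operatorname{supp}k}z_{g',k(g')}\big)^{n_k}$. Hence the integral of $F$ over all these blocks is $z_{g,b}^n$ times a function independent of $z_{g,b}$, where $1\le n=\sum_kn_k\le m$. Integrating over $z_{g,b}$ against $\theta_{l(g)}$ gives zero by (4.1). This proves the claim.

Split $W$ into groups $W_1,\dots,W_N$ according to the pair $(A,l)$, listed so that $\alpha(A)$ is nondecreasing. For $g=(A,l,i)$ put $Z_g^0=f_l^0(u_i(t_{A,l}))$. Let $Z^{(n)}_g$ equal $Z_g$ for $g\in W_1\cup\dots\cup W_n$, and $Z_g^0$ otherwise. Put
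$$I_n=\int\rho\,F(Z^{(n)},s)\,d\lambda.$$
We need $I_N=0$. The function $F(Z^{(0)},s)$ does not depend on layer $0$, so $I_0=0$. It remains to show that $I_n=I_{n-1}$.

Let $(A,l)$ be the pair of $W_n$. The function $\rho$, and all signs $\sigma_{A'}$ occurring in $I_n$ or $I_{n-1}$, depend only on layers below $\alpha(A)$. This has two consequences for both integrands.

1. The block $t_{A,l}$ enters only through the variables $u_i(t_{A,l})$ of the probes in $W_n$.
2. For $g\in W_n$ and $k\in J_g$, the block $s_k$ enters only as an explicit argument of $F$, because it lies above layer $\alpha(A)$.

Integrate first over $t_{A,l}$. Since $|W_n|\le ml$, Lemma 4.1(1) shows that $I_n-I_{n-1}$ is the integral of
$$\rho\,F\cdot\Big(\prod_{g\in W_n}\big(1+\sigma_A\eta_l\Delta_l(z_g)\big)-1\Big)$$
over independent uniform variables $z_g$, $g\in W_n$, and over the other coordinates of $\Omega$. After expansion, every term contains a factor $\Delta_l(z_g)$ for some $g\in W_n$. By (2), the claim and Fubini's theorem, each term has integral zero. ∎

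**Theorem 4.4.** *There is an algebra of sets of cardinality $\mathfrak c$ with the Nikodym property and without the strong Nikodym property.*

*Proof.* Combine Lemmas 4.2 and 4.3 with Proposition 3.4. ∎

## 5. Traces on free products

For a C\*-algebra $C$, let $C^\#=C*C[-1,1]$, and let $y\in C^\#$ be the identity function of $[-1,1]$. A representation of $C^\#$ is the same as a representation of $C$ together with an arbitrary self-adjoint contraction. No separability is assumed in this section.

**Proposition 5.1.** *There is a weak\*-continuous map $\sigma\mapsto\sigma^\#$ from traces on $C$ to traces on $C^\#$ with the following properties. The trace $\sigma^\#$ extends $\sigma$, and every representation of $C^\#$ that vanishes on $J_\sigma$ vanishes on $J_{\sigma^\#}$.*

*Proof.* Let $S$ be the group of finitary permutations of $\{0,1,2,\dots\}$, and put
$$\widehat C=\Big(\bigotimes_{j\ge0}C\Big)\rtimes S=\varinjlim\,C^{\otimes n}\rtimes S_n.$$
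Identify $C$ with the tensor factor at $0$. Let $\widehat\sigma$ be the product trace composed with the canonical conditional expectation.

Fix a dense sequence $(y_s)$ of self-adjoint contractions in the separable algebra $C^*(S)\subseteq\widehat C$. Let $\rho_s\colon C^\#\to\widehat C$ fix $C$ and send $y$ to $y_s$. Put
$$\sigma^\#=\sum_{s\in\mathbb N}2^{-s}\,\widehat\sigma\circ\rho_s.$$
This trace extends $\sigma$ and depends weak\*-continuously on it.

The construction commutes with the quotient map $C\to C/J_\sigma$. So for the last assertion we may assume that $\sigma$ is faithful, and we must show that $\sigma^\#$ is faithful. In this case $\widehat\sigma$ is faithful. It therefore suffices to prove that
$$\|G^\pi(k)\|\le\sup_s\|G(y_s)\|\tag{5.1}$$
for every $G\in C\langle z\rangle$, every representation $\pi$ of $C$ on $H$, and every self-adjoint contraction $k$ on $H$. Here $G^\pi$ is obtained by applying $\pi$ to the coefficients. The norm is strongly lower semicontinuous, so we may assume that $k=\sum_{a\le d}\lambda_a\eta_a\eta_a^*$ with the $\eta_a$ orthonormal.

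Split $\{1,\dots,dn\}$ into consecutive blocks $I_1,\dots,I_d$ of size $n$. The algebra $C^{\otimes(1+dn)}\rtimes S_{1+dn}$ acts on $H^{\otimes(1+dn)}$. Define an isometry $V_n$ and a self-adjoint element $y^{(n)}\in C^*(S)$ by
$$V_n\xi=\xi\otimes\eta_1^{\otimes n}\otimes\dots\otimes\eta_d^{\otimes n},\qquad y^{(n)}=\sum_{a\le d}\frac{\lambda_a}n\sum_{j\in I_a}(0\ j).$$
For $j\in I_a$, the transposition $(0\ j)$ fixes $V_n\eta_a$. If $\xi\perp\eta_a$, then the vectors $(0\ j)V_n\xi$, $j\in I_a$, are pairwise orthogonal. Hence
$$\|y^{(n)}V_n-V_nk\|\le d/\sqrt n,\qquad\|y^{(n)}\|\le d.$$

Let $\gamma(t)=\max(-1,\min(1,t))$. Polynomial approximation on $[-d,d]$ gives $\|\gamma(y^{(n)})V_n-V_nk\|\to0$. Since $V_n$ intertwines the actions of $C$, we obtain
$$\|G(\gamma(y^{(n)}))V_n-V_nG^\pi(k)\|\to0.$$
Each $\gamma(y^{(n)})$ is a norm limit of elements $y_s$, so (5.1) follows. ∎

**Lemma 5.2.** *Let $B\subseteq C$, and let $\pi$ be a representation of $B$. There is a faithful representation $\rho$ of $C$ on an infinite-dimensional space $H$ such that $\rho|_B\cong\pi\oplus\rho|_B$ and every nonzero projection in $\rho(C)''$ has rank $\dim H$.*

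*Proof.* Decompose $\pi$ into cyclic representations and extend the corresponding states to $C$. Adding a faithful representation to their GNS representations, we get a faithful $\rho_0$ on a space $H_0$ such that $\rho_0|_B$ contains $\pi$. Let $\rho$ be the sum of $\max(\aleph_0,\dim H_0)$ copies of $\rho_0$. ∎

For positive $c\in C$ and $n\in\mathbb N$, put $w_n(c)=\exp(\sqrt{-1}\,n\,cyc)\in C^\#$.

**Lemma 5.3.** *Let $\rho$ be a representation of $C$ vanishing on $J_\sigma$. Let $W$ be a unitary that is the identity on $\ker\rho(c)$. Then there are integers $n_j$ and extensions $\rho_j$ of $\rho$ to $C^\#$ such that each $\rho_j$ vanishes on $J_{\sigma^\#}$ and $\rho_j(w_{n_j}(c))\to W$ in the strong\* topology.*

*Proof.* Write $W=\exp(\sqrt{-1}\,k)$, where $k$ is bounded, self-adjoint and zero on $\ker\rho(c)$. Let $P_j=\chi_{[1/j,\infty)}(\rho(c))$. Then $P_jkP_j\to k$ strongly and boundedly. Also $P_jkP_j=n_j\rho(c)k_j\rho(c)$ for some $n_j\in\mathbb N$ and some self-adjoint contraction $k_j$. Put $\rho_j(y)=k_j$ and apply Proposition 5.1. ∎

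## 6. Extensions of balanced C\*-algebras

The first extension will give real rank zero.

**Lemma 6.1.** *Let $B$ be balanced, and let $h\in B$ be self-adjoint with $[-1,1]\subseteq\operatorname{sp}(h)$. There is a balanced extension generated by $B$ and a projection $p$ such that*
$$p(h-1)_+=(h-1)_+,\qquad p(-h-1)_+=0.$$

*Proof.* Call a pair $(\pi,q)$ *admissible* if $\pi$ is a representation of $B$ and $q$ is a projection with
$$\chi_{[1,\infty)}(\pi(h))\le q\le\chi_{(-1,\infty)}(\pi(h)).$$
Let $P$ be the C\*-algebra generated by $B$ and a projection $p$, with the supremum norm over all admissible pairs. Every $\pi$ belongs to an admissible pair, so $B\subseteq P$. The required relations hold in $P$. Direct sums of admissible pairs are admissible, so some admissible pair represents $P$ faithfully.

*The traces.* In $B^{**}$ let $p'=\chi_{[1/2,\infty)}(h)$ and $p''=\chi_{(-1/2,\infty)}(h)$. Since $0\in\operatorname{sp}(h)$, (B1) gives $\inf_i(\tau_i(p'')-\tau_i(p'))>0$. By Lemma 3.5 there are $t_i\in[0,1]$ with
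$$\big(t_i\tau_i(p')+(1-t_i)\tau_i(p'')\big)_i\in E.$$
Embed $B$ diagonally in $C=B^{**}\oplus B^{**}$. Put $p_0=p'\oplus p''$ and $\sigma_i=t_i\tau_i\oplus(1-t_i)\tau_i$. In every representation $\rho$ of $C$ we have
$$\chi_{(1/2,\infty)}(\rho(h))\le\rho(p_0)\le\chi_{[-1/2,\infty)}(\rho(h)).\tag{6.1}$$

Let $c=(1-h^2)_+$ and $w_n=w_n(c)$. In every representation of $C^\#$, the unitary $w_n$ is the identity on the spectral subspace where $|h|\ge1$. So $w_np_0w_n^*$ gives an admissible pair. Thus there are \*-homomorphisms $\iota_n\colon P\to C^\#$ fixing $B$ with $\iota_n(p)=w_np_0w_n^*$. Put
$$\tau_i'=\sum_{n\in\mathbb N}2^{-n}\sigma_i^\#\circ\iota_n.\tag{6.2}$$
These traces extend the $\tau_i$, and $(\tau_i'(p))_i=(\sigma_i(p_0))_i\in E$.

*Condition (B1).* Fix $\mathcal U$, put $\sigma=\lim_{\mathcal U}\sigma_i$, and let $a\in J_{\tau'_{\mathcal U}}$. By the continuity in Proposition 5.1, $\iota_n(a)\in J_{\sigma^\#}$ for all $n$. We show that every admissible pair $(\pi,q)$ annihilates $a$.

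By (B1) for $B$, the algebra $B$ embeds in $C/J_\sigma$. Apply Lemma 5.2 to this inclusion and to $\pi$, obtaining $\rho$ on $H$. The pair $(\pi\oplus\rho|_B,\ q\oplus\rho(p_0))$ is unitarily equivalent to an admissible pair $(\rho|_B,q')$.

The projections $q'$ and $\rho(p_0)$ leave $\ker\rho(c)$ invariant and agree on it. On its orthogonal complement, both have rank and corank $\dim H$. This follows from (6.1), because the spectral projections of $\rho(h)$ for $(\frac12,1)$ and $(-1,-\frac12)$ are nonzero. Hence $q'=W\rho(p_0)W^*$ for a unitary $W$ that is the identity on $\ker\rho(c)$.

By Lemma 5.3, the representation of $P$ given by $(\rho|_B,q')$ is a pointwise strong limit of representations $\rho_j\circ\iota_{n_j}$, all of which annihilate $a$. So its summand $(\pi,q)$ annihilates $a$ too. Thus $a=0$.

*Condition (B2).* Choose a representation $\pi$ of $B$ on a space $H$ with a unit vector $\eta\in\ker\pi(h)$. Put $q=\chi_{(0,\infty)}(\pi(h))$. Let $\pi_1$ and $\pi_2$ be the representations of $P$ given by the admissible pairs $(\pi,q)$ and $(\pi,q+\eta\eta^*)$. Their difference takes compact values. Let $\widetilde H=\mathbb C\xi\oplus H$ with $\|\xi\|=1$, and extend operators on $H$ by zero.

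Put $x_0=\min(1,\max(0,h+\frac12))\in B$, and $x_s=sp+(1-s)x_0$ for $s\in[0,1]$. Define $\Phi_s\colon P\to\mathcal B(\widetilde H)\otimes P$ by
$$\Phi_s(b)=\xi\xi^*\otimes b+\pi(b)\otimes1\qquad(b\in B),$$
$$\Phi_s(p)=\xi\xi^*\otimes x_s+(\xi\eta^*+\eta\xi^*)\otimes\sqrt{x_s-x_s^2}+\eta\eta^*\otimes(1-x_s)+q\otimes1.$$
The last operator is a projection. To see that $\Phi_s$ is well defined, represent $P$ faithfully by an admissible pair. There $x_s$ equals $1$ where $h\ge1$ and equals $0$ where $h\le-1$. As $\pi(h)\eta=0$, the pair $(\Phi_s|_B,\Phi_s(p))$ is again admissible.

Let $\Psi=\pi_1\otimes1$. Each $\Phi_s-\Psi$ takes values in $\mathcal K(\widetilde H)\otimes P$, so $[\Phi_0,\Psi]=[\Phi_1,\Psi]$. Both $\Phi_0$ and $\Psi$ map into $\mathcal B(\widetilde H)\otimes B$, with difference in $\mathcal K(\widetilde H)\otimes B$. Hence $[\Phi_0,\Psi]$ takes values in the image of $K_0(B)$. At the other end,
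$$\Phi_1(a)=\xi\xi^*\otimes a+\pi_1(a)\otimes p+\pi_2(a)\otimes(1-p).$$
Therefore
$$[\Phi_1,\Psi](\zeta)=\zeta+N(\zeta)[1-p],\qquad\text{where }N=[\pi_2,\pi_1]\colon K_0(P)\to\mathbb Z.$$
So $K_0(P)$ is generated by $[p]$ and the image of $K_0(B)$. All these classes are sent into $E$. ∎

The second extension will give simplicity.

**Lemma 6.2.** *Let $B$ be balanced, and let $e,f\in B$ be projections with $\inf_i(\tau_i(f)-\tau_i(e))>0$. There is a balanced extension generated by $B$ and an element $v$ with $v^*v=e$ and $fv=v$.*

*Proof.* Let $P$ be universal for $B$ and these relations. Every tracial von Neumann algebra embeds in a II$_1$ factor with the trace preserved. So we can embed $(B,\tau_i)$ in a II$_1$ factor $N_i$. Let $C=\prod_iN_i\supseteq B$, with coordinate traces $\sigma_i$.

Comparison of projections in each $N_i$ gives $v_0\in C$ with $v_0^*v_0=e$ and $fv_0=v_0$. The projection $d=f-v_0v_0^*$ satisfies $\inf_i\sigma_i(d)>0$. Define $\iota_n\colon P\to C^\#$ by fixing $B$ and putting $\iota_n(v)=w_n(f)v_0$. In particular $B\subseteq P$. Define the traces by (6.2).

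*Condition (B1).* Let $\sigma=\lim_{\mathcal U}\sigma_i$ and $a\in J_{\tau'_{\mathcal U}}$, and let $(\pi,V)$ be a representation of $P$. Take $\rho$ from Lemma 5.2 for $B\subseteq C/J_\sigma$ and $\pi$. Then $(\pi\oplus\rho|_B,\ V\oplus\rho(v_0))$ is equivalent to some $(\rho|_B,V')$.

Since $\rho(d)\ne0$, the ranges of both $V'$ and $\rho(v_0)$ have codimension $\dim H$ in $\rho(f)H$. Their initial projections agree. Hence $V'=W\rho(v_0)$ for a unitary $W$ that is the identity on $\ker\rho(f)$. As in Lemma 6.1, Lemma 5.3 shows that $(\pi,V)$ annihilates $a$. Thus $a=0$.

*Condition (B2).* Let $\pi$ be a faithful representation of $C$ on $H$, and let $\eta\in\pi(d)H$ be a unit vector. Let $\pi_1$ be the representation of $P$ given by $(\pi|_B,\pi(v_0))$. With $\widetilde H=\mathbb C\xi\oplus H$, define $\Psi=\pi_1\otimes1$ and $\Phi_s|_B$ as in Lemma 6.1, and put
$$\Phi_s(v)=s\,\xi\xi^*\otimes v+\sqrt{1-s^2}\,\eta\xi^*\otimes e+\pi(v_0)\otimes1.$$
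The three summands have orthogonal ranges. It follows that $\Phi_s(v)^*\Phi_s(v)=\Phi_s(e)$, and clearly $\Phi_s(f)\Phi_s(v)=\Phi_s(v)$. So $\Phi_s$ is well defined.

The map $[\Phi_0,\Psi]$ takes values in the image of $K_0(B)$. Since $\Phi_1(a)=\xi\xi^*\otimes a+\Psi(a)$, the map $[\Phi_1,\Psi]$ is the identity. Hence $K_0(B)\to K_0(P)$ is surjective. ∎

It remains to adjoin witnesses for (SC). Fix a balanced $B$ and pairwise orthogonal projections $(e_k)$ in $B$. We use the following notation.

- For $t\in[0,1]^{\mathbb N}$, put $e(t)=\sum_kt_ke_k\in B^{**}$.
- $Q$ is the countable set of finitely supported rational $t\in[0,1]^{\mathbb N}$.
- For $X\subseteq\mathbb N$, put $X_n=X\cap[1,n]$, $\ t\vee X=\max(t,\chi_X)$, and $Q_{X,n}=\{t\in Q:t=1\text{ on }X_n\}$.
- $\|\cdot\|_{\mathcal U}$ is the quotient seminorm of $B^{**}$ modulo the kernel of the trace $\lim_{\mathcal U}\tau_i$, where the limit is taken pointwise on $B^{**}$. By (B1), it agrees with the norm on $B$.

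For $G\in B\langle z\rangle$ put
$$\|G\|_{X,\mathcal U}=\sup_{t\in Q}\|G(e(t\vee X))\|_{\mathcal U},\qquad\|G\|_X=\sup_{t\in Q}\|G(e(t\vee X))\|,$$
$$\|G\|_X^*=\lim_n\sup_{t\in Q_{X,n}}\|G(e(t))\|.$$
The map $t\mapsto G(e(t))$ is continuous from the product topology to the strong topology, so its norm is lower semicontinuous. Hence
$$\|G(e(t'))\|\le\sup_{t\in Q_{X,n}}\|G(e(t))\|\quad\text{whenever }t'=1\text{ on }X_n.\tag{6.3}$$
The same holds for matrices of polynomials. In particular $\|G\|_{X,\mathcal U}\le\|G\|_X\le\|G\|_X^*$.

**Lemma 6.3.** *Let $\mathcal X$ be an almost disjoint family of infinite subsets of $\mathbb N$, and let $G\in B\langle z\rangle$. For all but countably many $X\in\mathcal X$ we have $\inf_{\mathcal U}\|G\|_{X,\mathcal U}=\|G\|_X^*$.*

*Proof.* Fix rationals $0<r<r'$. It suffices to show that
$$\mathcal Y=\{X\in\mathcal X:\inf_{\mathcal U}\|G\|_{X,\mathcal U}<r\text{ and }\|G\|_X^*>r'\}$$
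is countable.

Telescoping gives finitely many polynomials $U_l,V_l$ with
$$G(x')-G(x)=\sum_lU_l(x')(x'-x)V_l(x).$$
For $t\in Q$ and a state $\phi$ of $B^{**}$, put $\|a\|_\phi=\phi(a^*a)^{1/2}$ and
$$\mu_{t,\phi}(Z)=\sum_l\phi\big(V_l(e(t))^*\,e(\chi_Z)\,V_l(e(t))\big)\qquad(Z\subseteq\mathbb N).$$
This is a nonnegative measure, and it is countably additive if $\phi$ is normal. There is a constant $K$, depending only on $G$, such that $\mu_{t,\phi}(\mathbb N)\le K$ and
$$\|G(e(t'))-G(e(t))\|_\phi\le K\mu_{t,\phi}(\{k:t'_k\ne t_k\})^{1/2}\tag{6.4}$$
for all $t'\in[0,1]^{\mathbb N}$. Choose $\delta>0$ with $K\sqrt{2\delta}<r'-r$, and fix $X\in\mathcal Y$.

**Claim.** *For every $n$ there is a nonnegative measure $\mu_n$ on $\mathcal P(\mathbb N)$ of mass at most $K$ such that $\mu_n(X_n)=0$ and $\mu_n(Y)>\delta$ for all $Y\in\mathcal Y$.*

*Proof of the claim.* Choose $t\in Q_{X,n}$ such that $a=G(e(t))\in B$ has norm greater than $r'$. Let $O$ be the set of normal states $\phi$ with $\|a\|_\phi>r'$, and put $\theta=\sup_{\phi\in O}\mu_{t,\phi}(\mathbb N)$. Choose $\phi\in O$ and a finite $F\subseteq\mathbb N$ with $\mu_{t,\phi}(F)>\theta-\delta$.

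Let $\widetilde\phi$ be any state of $B^{**}$ that agrees with $\phi$ on $B$. It is a weak\* limit of normal states, which eventually lie in $O$. So $\mu_{t,\widetilde\phi}(\mathbb N)\le\theta$. The measures $\mu_{t,\widetilde\phi}$ and $\mu_{t,\phi}$ agree on finite sets, because the relevant elements belong to $B$. Thus $\mu_{t,\widetilde\phi}(\mathbb N\setminus F)<\delta$, and
$$\mu_{t,\widetilde\phi}(Z)\le\mu_{t,\phi}(Z)+\delta\qquad(Z\subseteq\mathbb N).\tag{6.5}$$

Put $\mu_n(Z)=\mu_{t,\phi}(Z\setminus X_n)$, and suppose that $\mu_n(Y)\le\delta$. For any $\mathcal U$, the algebra $B$ embeds in the quotient defining $\|\cdot\|_{\mathcal U}$. So we can choose $\widetilde\phi$ factoring through that quotient. The sequences $t\vee Y$ and $t$ differ only on $Y\setminus X_n$. By (6.4) and (6.5),
$$\|G\|_{Y,\mathcal U}\ge\|G(e(t\vee Y))\|_{\widetilde\phi}\ge r'-K\sqrt{2\delta}>r.$$
Hence $Y\notin\mathcal Y$. This proves the claim.

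Let $\mu$ be a pointwise cluster point of $(\mu_n)$. Then $\mu(Y)\ge\delta$ for all $Y\in\mathcal Y$. Put $\mu^a(Z)=\sum_{k\in Z}\mu(\{k\})$, so that $\mu^a(X)=0$.

The measure $\mu-\mu^a$ is nonnegative and vanishes on finite sets. It can therefore exceed $\delta/2$ on only finitely many members of $\mathcal X$. Consequently the set $\{Z:\mu^a(Z)<\delta/2\}$ contains only finitely many members of $\mathcal Y$. This set is an open neighbourhood of $X$ in the Cantor space $\mathcal P(\mathbb N)$. Since $X\in\mathcal Y$ was arbitrary, $\mathcal Y$ is discrete, and hence countable. ∎

**Lemma 6.4.** *Suppose that $B$ has density less than $\mathfrak c$. There is a balanced extension generated by $B$ and an element $x$ which satisfies (3.1) for some infinite $X$, with $\tau$ the first trace.*

*Proof.* Take an almost disjoint family of cardinality $\mathfrak c$. Apply Lemma 6.3 to the fewer than $\mathfrak c$ polynomials with coefficients in a dense subset of $B$ of minimal size. By continuity in the coefficients, we obtain an infinite $X$ such that
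$$\|G\|_{X,\mathcal U}=\|G\|_X=\|G\|_X^*\quad\text{for all }G\text{ and }\mathcal U.\tag{6.6}$$

Embed $B$ in $\ell_\infty(Q,B^{**})$ as the constant functions. Put $x(t)=e(t\vee X)$ and $P=C^*(B,x)$, so that $\|G(x)\|=\|G\|_X$. Choose numbers $\beta_t>0$ with sum $1$, and put
$$\tau_i'(a)=\sum_{t\in Q}\beta_t\tau_i(a(t)).$$
Then (3.1) holds, because $\tau_1$ is normal on $B^{**}$.

If $a\in J_{\tau'_{\mathcal U}}$, then $\sup_t\|a(t)\|_{\mathcal U}=0$. By (6.6), this seminorm equals the norm on a dense subalgebra of $P$, and hence on $P$. So $a=0$, which proves (B1).

For (B2), note that $\|\cdot\|_X^*$ is induced by a \*-homomorphism of $B\langle z\rangle$ into
$$\prod_n\ell_\infty(Q_{X,n},B)\Big/\bigoplus_n\ell_\infty(Q_{X,n},B).$$
By (6.6), it defines an injective \*-homomorphism on $P$. So the second equality in (6.6) also holds for matrices of polynomials.

Let $q\in M_d(P)$ be a projection. Choose a self-adjoint matrix $G$ of polynomials with $\|G(x)-q\|<\frac1{10}$. Then $\|G^2-G\|_X^*<\frac14$. By (6.3), there is $n$ such that $\frac12\notin\operatorname{sp}G(e(t))$ for every $t\in[0,1]^{\mathbb N}$ equal to $1$ on $X_n$.

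These $t$ form a convex set, and the projections $q_t=\chi_{(1/2,\infty)}(G(e(t)))$ are norm continuous along its segments. Therefore $(\tau_i\otimes\mathrm{Tr})(q_t)$ does not depend on $t$. For $t^0=\chi_{X_n}$ we have $q_{t^0}\in M_d(B)$. Finally, $q$ is equivalent to $\chi_{(1/2,\infty)}(G(x))=(q_{t\vee X})_{t\in Q}$. Thus $T[q]=T[q_{t^0}]\in E$. ∎

**Theorem 6.5.** *There is a simple unital C\*-algebra $A$ of real rank zero and cardinality $\mathfrak c$ with the Grothendieck property and without the Nikodym property. Moreover, there is a norm unbounded sequence $(\varphi_n)$ of tracial functionals on $A$ such that for each projection $p\in A$ we have $\varphi_n(p)=0$ for all but finitely many $n$.*

*Proof.* A *task* in a balanced algebra is an element $h$ as in Lemma 6.1, a pair $(e,f)$ as in Lemma 6.2, or a sequence of pairwise orthogonal projections. An algebra of density at most $\mathfrak c$ has at most $\mathfrak c$ tasks. Tasks and their solutions remain valid in all extensions.

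Fix a surjection $\xi\mapsto(\alpha_\xi,\gamma_\xi)$ of $\mathfrak c$ onto $\mathfrak c\times\mathfrak c$ with $\alpha_\xi\le\xi$. Starting from Example 3.7, construct a chain $(B_\xi)_{\xi<\mathfrak c}$ of balanced extensions as follows. Once $B_\xi$ is constructed, list its tasks in order type $\mathfrak c$. Obtain $B_{\xi+1}$ by applying Lemma 6.1, 6.2 or 6.4 to $B_\xi$ and the $\gamma_\xi$-th task of $B_{\alpha_\xi}$. At limit stages take inductive limits. Each step adds one generator, so $B_\xi$ has density at most $|\xi|+\aleph_0<\mathfrak c$, as Lemma 6.4 requires.

Let $A=\bigcup_{\xi<\mathfrak c}B_\xi$. Since $\mathfrak c$ has uncountable cofinality, every sequence in $A$ lies in some $B_\xi$. So $A$ is a balanced C\*-algebra of cardinality $\mathfrak c$ in which every task is solved. In particular, $A$ satisfies (SC) with respect to $\tau_1$.

*Real rank zero.* Let $h\in A$ be self-adjoint and let $\varepsilon>0$. If some $\lambda\in[-\varepsilon,\varepsilon]$ is outside $\operatorname{sp}(h)$, then $h-\lambda$ is invertible. Otherwise $h/\varepsilon$ is a task. Let $p$ be its solution. Then
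$$(h-\varepsilon)_+-(-h-\varepsilon)_++\varepsilon(2p-1)$$
is self-adjoint, invertible, and within $2\varepsilon$ of $h$.

*Simplicity.* A nonzero closed ideal $I$ contains a nonzero projection $f$. Put $\delta=\inf_i\tau_i(f)>0$. Let $b\in B_0$ be positive and supported in an interval of length $\delta/4$. There is a positive contraction $b'\in B_0$ with $b'b=b$ and $\sup_i\tau_i(b')\le\delta/2$. Every projection $e\in\overline{bAb}$ satisfies $e\le b'$. So $(e,f)$ is a task, and its solution gives $e=v^*fv\in I$. By real rank zero, $b\in I$. The unit is a finite sum of such elements $b$, so $I=A$.

The remaining assertions follow from Propositions 3.8 and 3.10. ∎

## 7. Final remarks

Our method does not address the commutative form of Question 1.4. Adjoining one set to a Boolean algebra also adjoins its intersections with all the old sets, and the constructions in [Ta, SZd, GW] have to control all of these at once. In Lemma 6.1 the group $K_0$ gains only one generator, so a single adjustment of the traces suffices, whatever the size of the algebra.

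Proposition 5.1 has a consequence which was left open in [ISV, Remark 2.11].

**Corollary 7.1.** *If $A_1$ and $A_2$ have faithful traces, then so does $A_1*A_2$.*

*Proof.* The algebra $C=A_1\otimes A_2$ has a faithful trace, and hence so does $C^\#$. Put $u=\exp(4\sqrt{-1}\,y)$. Map $A_1*A_2$ into $C^\#$ by $a\mapsto a$ on $A_1$ and $a\mapsto uau^*$ on $A_2$.

Let $\pi$ be a representation of $A_1*A_2$. Apply Lemma 5.2 to $\pi|_{A_1}$ and to $\pi|_{A_2}$, and let $\rho$ be the direct sum of the two resulting representations of $C$. There are unitaries $U_j$ with $U_j\rho(a)U_j^*=\pi(a)\oplus\rho(a)$ for $a\in A_j$. Extend $\rho$ to $C^\#$ so that $u\mapsto U_1^*U_2$. The induced representation of $A_1*A_2$ contains $\pi$. So the map into $C^\#$ is injective. ∎

The algebra of Theorem 4.4 lacks the Grothendieck property. Indeed, (V2) and (V3) give $|\mu(D)|\le w(D)$ whenever $w(D)<1$. So the disjointly supported norm one measures $A\mapsto\mu_1((A_1)_j)$ tend to zero pointwise. This suggests the first of the following questions.

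**Question 7.2.** Is there in ZFC a Boolean algebra with both the Grothendieck and Nikodym properties, but without the strong Nikodym property?

**Question 7.3.** Can the construction of Proposition 3.4 be iterated to separate the strong Nikodym property from the web Nikodym property?
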